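# A short proof that the Gamma function has only trivial bialgebraic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eterović, Padgett and Zhao classified the bialgebraic varieties of the Gamma function, both for its image and for its graph. We give one short proof of both classifications. The idea is to differentiate the assumed algebraic relation and to use the fact that $\Gamma'/\Gamma$ is very large only very close to a pole of $\Gamma$. The only formulas we need are $\Gamma(z+1)=z\Gamma(z)$ and the partial fraction expansion of $\Gamma'/\Gamma$.

## 1. Introduction

Put $U=\mathbb C\setminus\{0,-1,-2,\dots\}$, and let $\Gamma$ act coordinatewise on $U^n$. Throughout, $V\subseteq\mathbb C^n$ is an irreducible algebraic variety of dimension $d$ that meets $U^n$. Consider the Zariski closures
$$
W_V=\overline{\{\Gamma(z):z\in V\cap U^n\}}\subseteq\mathbb C^n,\qquad
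G_V=\overline{\{(z,\Gamma(z)):z\in V\cap U^n\}}\subseteq\mathbb C^{2n}.
$$

**Theorem 1.** *We have $\dim W_V\ge d$. Equality holds if and only if $V$ is defined by equations of the forms $z_i=z_j$ and $z_i=c$, with $c\in\mathbb C$.*

**Theorem 2.** *We have $\dim G_V\ge 2d$. Equality holds if and only if $V$ is defined by equations of the forms $z_i=z_j+k$ and $z_i=c$, with $k\in\mathbb Z$ and $c\in\mathbb C$.*

The varieties in Theorem 1 are called *trivially bialgebraic*. Thus, if $\Gamma(V\cap U^n)$ lies in any variety $W$ with $\dim W=\dim V$, then $V$ is trivially bialgebraic.

### Previous work

Both theorems are due to Eterović, Padgett and Zhao [EPZ, Theorems 1.1 and 1.2]. The remark at the end of Section 4 compares the formulations. Theirs is the only earlier proof I know of. Sheth [S] uses Theorem 1 as an input to prove a real analogue. Di Vizio and Pellarin [DP] prove a complementary independence theorem, for shifts of $\Gamma$ by functions algebraic over the field of periodic functions.

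The proof of Theorem 1 in [EPZ] has four stages.

1. It locates the complex solutions of $\Gamma(z)=c$ in a left half-plane. This uses Stirling's formula, the reflection formula, Rouché's theorem, and results of [EP] on the level curves of $|\Gamma|$.
2. It shows that an algebraic function whose values at integers are exponentially close to integers is a polynomial over $\mathbb Q$. This reduces plane curves to lines.
3. It treats lines using Hardouin's theorem from difference Galois theory [Ha] and Hölder's theorem [Hö].
4. It passes to higher dimensions by induction.

For Theorem 2, it adds a growth estimate for the level curves and a study of how the graph of $\Gamma$ meets algebraic curves.

### What is new

The contribution of this paper is the proof. From [EPZ] we keep the plan of taking a branch $y=f(x)=O(x)$ of a curve, showing that $f(-m)$ is exponentially close to an integer, and taking differences. We simplify its execution in three ways.

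* **We differentiate the relation.** This gives a linear relation between the values of $\Gamma'/\Gamma$ at $x$ and at $f(x)$. A crude estimate for $\Gamma'/\Gamma$, valid in the whole plane, and the intermediate value theorem then replace stage 1 and all the additional work for Theorem 2.
* **We use the symmetry between the coordinates.** A single difference shows that the curve is a line whose slope is a positive integer. Its inverse slope must be a positive integer too. This replaces stages 2 and 3.
* **We specialise once.** Fixing all but one of the free coordinates replaces the induction.

We use no result of [EPZ], and none of the tools named in stages 1 and 3. From algebraic geometry we need only textbook facts, chiefly these two:

* A branch of a curve has a convergent Puiseux expansion.
* A nonempty Zariski open subset of an irreducible complex variety is dense and connected in the Euclidean topology [M].

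By the second fact, the meromorphic functions on the smooth locus form a field, and an identity between them that holds on a nonempty open set holds everywhere.

## 2. Two estimates

Recall that $\Gamma$ is meromorphic, has no zeros, has poles exactly at $0,-1,-2,\dots$, and is real on $\mathbb R\cap U$. Its logarithmic derivative is [DLMF, 5.7.6]
$$
\psi(z)=\frac{\Gamma'(z)}{\Gamma(z)}=-\gamma+\sum_{j\ge0}\Big(\frac1{j+1}-\frac1{j+z}\Big),\tag{1}
$$
where $\gamma\in(0,1)$ is Euler's constant.

We will also use Cauchy's bound for the roots of a polynomial:
$$
a_rh^r+\dots+a_0=0,\quad a_r\ne0\quad\Longrightarrow\quad |h|\le1+\max_{j<r}|a_j/a_r|.\tag{2}
$$
It shows that an algebraic function has only finitely many poles. Hence $\Gamma$ is transcendental over $\mathbb C(z)$.

Let $\delta(z)$ be the distance from $z$ to $\{0,-1,-2,\dots\}$.

**Lemma 3.**

(a) *For all $z\in U$ we have $\big|\,|\psi(z)|-1/\delta(z)\,\big|\le 8(1+|z|)$.*

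(b) *Let $c>0$. For every large integer $m$ there is a real number $x_m\in(-m,\,-m+2^{-m})$ with $\Gamma(x_m)\in\{c,-c\}$.*

*Proof.* (a) Let $-\nu$ be a pole nearest to $z$. For $j\ne\nu$ we have $|j+z|\ge\frac12$, so the $j$th term of (1) has modulus at most $3$. For $j>2|z|$ its modulus is
$$
\frac{|z-1|}{(j+1)|j+z|}\le\frac{2(1+|z|)}{j(j+1)}.
$$
Using the first bound for $j\le2|z|$ and the second for $j>2|z|$, we get
$$
\Big|\psi(z)+\frac1{\nu+z}\Big|\le\gamma+1+3(2|z|+1)+2(1+|z|)\le8(1+|z|).
$$

(b) For $0<t\le\frac12$, the functional equation gives
$$
|\Gamma(-m+t)|=\frac{\Gamma(1+t)}{t(1-t)(2-t)\cdots(m-t)}.
$$
This tends to $\infty$ as $t\to0$. At $t=2^{-m}$ it is $O(2^m/(m-1)!)$, which is less than $c$ for large $m$. Apply the intermediate value theorem. $\square$

## 3. Plane curves

**Proposition 4.** *Let $C\subset\mathbb C^2$ be an irreducible curve on which neither coordinate $x,y$ is constant. Suppose that the functions $\Gamma(x)$ and $\Gamma(y)$ on $C$ are algebraically dependent over $\mathbb C(x)$. Then $C$ is a line $y=x+k$ with $k\in\mathbb Z$.*

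*Proof.* The hypothesis is symmetric in $x$ and $y$, because $\mathbb C(x,y)$ is algebraic over both $\mathbb C(x)$ and $\mathbb C(y)$.

Take a branch of $C$ at infinity. After exchanging the coordinates if necessary, we have $x\to\infty$ and $y=O(x)$ along it. So $C$ contains the graph of a nonconstant convergent Puiseux series
$$
y=f(x)=\lambda x+\sum_{j\ge1}b_j(-x)^{1-j/q}\tag{3}
$$
on a half-plane $\operatorname{Re}x<-R$. Here $q$ is a positive integer and $\lambda\in\mathbb C$ may be zero. Note that $f'(x)\to\lambda$ as $x\to-\infty$.

We will deduce from (3) that
$$
f(x)=\lambda x+k,\qquad\text{with }\lambda,k\in\mathbb Z\text{ and }\lambda\ge1.\tag{4}
$$
This suffices. Indeed, $C$ is then the line $x=(y-k)/\lambda$, which has the form (3) with the coordinates exchanged. The same deduction shows that $1/\lambda$ is an integer, so $\lambda=1$.

**Step 1: differentiate.** We work with meromorphic functions of $x$ on the half-plane. Choose a nonzero polynomial $P(x,u,v)$, of least possible degree in $u$, such that
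$$
P\big(x,\Gamma(x),\Gamma(f)\big)=0.
$$
The function $\Gamma(f)$ is transcendental over $\mathbb C(f)$, and hence over $\mathbb C(x)$. So $P$ involves $u$. By minimality, the partial derivative $P_u$ does not vanish identically at $(x,\Gamma(x),\Gamma(f))$. Differentiating the relation gives
$$
\psi(x)=\alpha+\beta\,\psi(f),\qquad
\alpha=-\frac{P_x}{\Gamma(x)P_u},\quad
\beta=-\frac{f'\,\Gamma(f)P_v}{\Gamma(x)P_u},\tag{5}
$$
where the partial derivatives are evaluated at $(x,\Gamma(x),\Gamma(f))$.

Since $x$ and $\Gamma(x)$ are algebraically independent, the relation makes $\Gamma(f)$ algebraic over $\mathbb C(x,\Gamma(x))$. The derivative $f'$ is algebraic over $\mathbb C(x)$. Therefore $\alpha$ and $\beta$ are algebraic over $\mathbb C(x,\Gamma(x))$.

**Step 2: $f$ sends poles almost to poles.** Each $h\in\{\alpha,\beta\}$ satisfies an equation
$$
A_r(x,\Gamma(x))\,h^r+\dots+A_0(x,\Gamma(x))=0,\qquad A_j\in\mathbb C[x,u],\quad A_r\ne0.
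$$
Fix $c>0$ such that, in both equations, $A_r(x,c)$ and $A_r(x,-c)$ are nonzero polynomials in $x$. This excludes only finitely many $c$.

Take the points $x_m$ from Lemma 3(b). At $x_m$, the ratios $A_j/A_r$ are values of the fixed rational functions $A_j(x,\pm c)/A_r(x,\pm c)$. By (2), there is therefore an $N\ge0$ such that, for all large $m$, the functions $\alpha$ and $\beta$ have no pole at $x_m$ and
$$
|\alpha(x_m)|,\ |\beta(x_m)|\le m^N.
$$

Put $y_m=f(x_m)$, so that $y_m=O(m)$. If $y_m\in U$, then (5) and two applications of Lemma 3(a) give
$$
2^m-O(m)\le|\psi(x_m)|\le m^N\big(1+|\psi(y_m)|\big)\le m^N\Big(\frac1{\delta(y_m)}+O(m)\Big).
$$
Hence $\delta(y_m)=O(m^N2^{-m})$. This also holds if $y_m\notin U$, since then $\delta(y_m)=0$.

As $f'$ is bounded near $-\infty$, we have $f(-m)-y_m=O(2^{-m})$. So there are integers $\ell_m\ge0$ with
$$
f(-m)=-\ell_m+O(m^N2^{-m}).\tag{6}
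$$

**Step 3: take one difference.** By (6),
$$
\ell_{m+1}-\ell_m=\int_{-m-1}^{-m}f'(x)\,dx+o(1)\longrightarrow\lambda.
$$
A convergent sequence of integers is eventually constant. So $\lambda\in\mathbb Z$, and there is $k\in\mathbb Z$ with $\ell_m=\lambda m-k$ for all large $m$.

Now (6) says that the Puiseux series $f(x)-\lambda x-k$ is exponentially small at $x=-m$. A nonzero convergent Puiseux series is asymptotic to its leading term, so this series is zero.

Finally, $\lambda\ge0$ because $\ell_m\ge0$, and $\lambda\neq0$ because $f$ is nonconstant. This proves (4). $\square$

## 4. Proofs of the theorems

Regard the $z_i$ and $\Gamma(z_i)$ as meromorphic functions on the smooth locus of $V$. Their polynomial relations are exactly the equations of $G_V$, so
$$
\begin{aligned}
\dim W_V&=\operatorname{trdeg}_{\mathbb C}\mathbb C\big(\Gamma(z_1),\dots,\Gamma(z_n)\big),\\
\dim G_V&=\operatorname{trdeg}_{\mathbb C}\mathbb C\big(z_1,\dots,z_n,\Gamma(z_1),\dots,\Gamma(z_n)\big).
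\end{aligned}
$$

The case $d=0$ is trivial, so let $d\ge1$. Renumber the coordinates so that $z_1,\dots,z_d$ is a transcendence basis of $\mathbb C(V)$. Near a general point of $V\cap U^n$, these are local coordinates ranging over a polydisc $D=D_1\times\dots\times D_d$, and the other $z_j$ are holomorphic functions $D\to U$.

The graph of $\Gamma$ over each $D_i$ is Zariski dense in $\mathbb C^2$, and a product of Zariski dense sets is Zariski dense. Therefore
$$
z_1,\dots,z_d,\ \Gamma(z_1),\dots,\Gamma(z_d)\quad\text{are algebraically independent over }\mathbb C.\tag{7}
$$
This proves both lower bounds.

The condition on $V$ in Theorem 2 is equivalent to the following:
$$
\text{each }z_j\text{ with }j>d\text{ is constant on }V\text{, or equals }z_i+k\text{ for some }i\le d,\ k\in\mathbb Z.\tag{8}
$$
Indeed, if $V$ is defined by equations as in Theorem 2, then a transcendence basis contains one member of each class of nonconstant coordinates linked by those equations. Conversely, the equations in (8) define an affine space of dimension $d$ containing $V$, and so they define $V$. In the same way, the condition in Theorem 1 is equivalent to (8) with every $k=0$.

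**Proof of Theorem 2.** If (8) holds, then $\dim G_V=2d$, because $\Gamma(z+k)/\Gamma(z)$ is a rational function of $z$.

Conversely, suppose that $\dim G_V=2d$. Let $y=z_j$, with $j>d$, be nonconstant. After renumbering, $\partial y/\partial z_1\not\equiv0$ on $D$. Write $x=z_1$ and $w=(z_2,\dots,z_d)$, where $w$ is absent if $d=1$. Counting transcendence degrees gives nonzero polynomials $Q$ and $P$ with
$$
Q(x,y;w)=0,\qquad P\big(x,\Gamma(x),\Gamma(y);\,w,\Gamma(w)\big)=0\qquad\text{on }D.
$$

For all $w$ in a dense subset of $D_2\times\dots\times D_d$, the polynomials $Q(\cdot,\cdot\,;w)$ and $P(\cdot,\cdot,\cdot\,;w,\Gamma(w))$ are nonzero and the function $y(\cdot,w)$ is nonconstant. This is because each of these conditions holds off the zero set of a nonzero holomorphic function of $w$. For $P$, that follows from (7).

For such $w$, the graph of $y(\cdot,w)$ lies on an irreducible component of the curve $Q(\cdot,\cdot\,;w)=0$. The relation given by $P$ extends to that component by analytic continuation. Proposition 4 therefore gives $y(x,w)-x\in\mathbb Z$.

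By continuity, $y-x$ is integer-valued on all of $D$. It is thus a constant integer, which proves (8). $\square$

**Proof of Theorem 1.** If (8) holds with every $k=0$, then each $\Gamma(z_j)$ is constant or is one of $\Gamma(z_1),\dots,\Gamma(z_d)$. So $\dim W_V=d$.

Conversely, suppose that $\dim W_V=d$. Since $G_V\subseteq V\times W_V$, we have $\dim G_V\le2d$, and Theorem 2 gives (8). Suppose that $z_j=z_i+k$ with $i\le d$ and $k\ne0$. Then $\Gamma(z_j)/\Gamma(z_i)$ is a nonconstant rational function of $z_i$. By (7), the $d+1$ functions
$$
\Gamma(z_1),\ \dots,\ \Gamma(z_d),\ \Gamma(z_j)/\Gamma(z_i)
$$
are algebraically independent. This contradicts $\dim W_V=d$, so every $k$ is zero. $\square$

**Remark on the formulations.** In [EPZ], the theorems are stated for an irreducible variety $W$ containing the image or the graph, which are understood to be nonempty. Such a $W$ contains $W_V$ or $G_V$, respectively. So our theorems apply whenever $\dim W=d$ or $\dim W=2d$, respectively. In the opposite implications $W$ must be taken to be the Zariski closure, since otherwise it could be the whole space.

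The conclusion of [EPZ, Theorem 1.2] is phrased as a partition of the coordinates into three classes: constant ones, ones that differ from another coordinate by an integer, and algebraically independent ones. Condition (8) gives such a partition, with empty classes allowed. We state the sharper condition because the partition alone does not imply $\dim G_V=2d$. For example, the curve $\{(t,t+1,t^2,t^2+1)\}$ admits such a partition but does not satisfy (8).
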